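# The exact redundancy of universal lossy compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of not knowing a memoryless source in variable-length compression with guaranteed distortion. The coefficient of $(\ln n)/n$ in the rate redundancy was known only to lie between $K/2$ and $(K+2)/2$, where $K$ is the size of the reproduction alphabet. We prove that it equals $1+m/2$, where $m$ is the rank of the map from the source to the pair (optimal output law, rate). For generic distortion measures this is $\frac12\min\{k+2,J+1\}$, where $J$ is the size of the source alphabet and $k$ is the number of reproduction letters in use. We also find the sharp constant in the $1/\sqrt n$ worst-case redundancy over all sources. In the proofs, codewords resemble noisy guesses in the sense of Merhav.

## 1. The problem and previous results

Let $A,B$ be finite alphabets of sizes $J,K$, with probability simplices $\Delta_A,\Delta_B$. Fix $D>0$ and $d:A\times B\to[0,\infty)$ with $\min_y d(x,y)=0$ for every $x$. Distortion is additive over blocks. Let $R(P)$ be the rate–distortion function of $P$ at level $D$.

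A *code* is a map $\phi:A^n\to B^n$ with $d(\mathbf x,\phi(\mathbf x))\le nD$ for all $\mathbf x$, together with a binary prefix code for its range. Such codes are called $D$-semifaithful. Lengths $\ell$ are in nats, so $\sum_{\mathbf y}e^{-\ell(\mathbf y)}\le1$. The unnormalized redundancy is
$$\mathrm{Red}_n(P)=\mathbb E\,\ell(\phi(\mathbf X))-nR(P),\qquad \mathbf X\sim P^n .$$

In lossless coding, each unknown parameter costs $\frac12\ln n$ (Rissanen [11]). The best previous lossy results are as follows.

* **Known source.** Zhang, Yang and Wei [3] placed the coefficient of $\ln n$ between $1/2$ and $1$. Fan [9], extending work of Sriramu and Wagner on symmetric sources, proved that it is $1$ at positive dispersion and $1/2$ otherwise.
* **Unknown source.** Yu and Speed [2] achieved the coefficient $JK+J+4$. Under regularity conditions, Yang and Zhang [4] achieved $(K+2)/2$ and proved a lower bound of $K/2$ for most sources, as reported in [6, 7]. Mahmood and Wagner [6] extended the upper bound to unknown distortion measures. Mixture codebooks were analyzed in [5, 8]. The gap between $K/2$ and $(K+2)/2$ remained.
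* **Worst case over all sources.** Mahmood and Wagner [7] proved an upper bound $O(\sqrt n\ln^{3/2}n)$ and, for some $d,D$, a lower bound $\Omega(\sqrt n)$.

This paper closes the last two gaps.

**A related idea.** In *Noisy Guesses* [1], Merhav studies guesses sent through a channel. They can only produce output laws in the convex hull of the channel's rows, and missing the target law incurs a penalty. His converse sums, over the list, the probability that one noisy guess lands in a type class. His scheme draws guesses at random from a universal law.

Our code likewise draws words from a mixture, and our converse has a similar form for the backward test channel, at polynomial rather than exponential precision. Keeping track of the type and length of each guess shows that a codeword helps only those sources whose optimal output law and rate match these two quantities to within about $n^{-1/2}$. Kraft's inequality then turns every code into a prior on such pairs.

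## 2. Notation and results

We write $t_{\mathbf x}$ for the type of $\mathbf x$, $T_t$ for a type class, and $|\cdot|$ for the Euclidean norm. Throughout, $n\ge2$. Positive constants $c,C$ may change from line to line.

### Standard facts

For the following facts see [12, §9.4] and [10]. Put
$$f_{Q,\lambda}(x)=-\lambda D-\ln\sum_yQ(y)e^{-\lambda d(x,y)},\qquad F(P,Q,\lambda)=\sum_xP(x)f_{Q,\lambda}(x).$$
Then
$$R(P)=\max_{\lambda\ge0}\min_{Q\in\Delta_B}F(P,Q,\lambda).\tag{1}$$
The set $\Lambda(P)$ of maximizers consists of the negated supporting slopes of the rate–distortion curve at $D$. It lies in $[0,(\ln J)/D]$, so $R$ is Lipschitz in $P$. It is a single point unless $D=D_{\max}(P):=\min_y\mathbb E_Pd(X,y)$.

Let $\mathcal P_+$ be the set of fully supported $P$ with $R(P)>0$. For $P\in\mathcal P_+$ we have $\Lambda(P)=\{\lambda_P\}$ with $\lambda_P>0$. Let $\mathcal Q(P)$ be the set of output laws of optimal test channels. The tilted information $\jmath=f_{Q,\lambda_P}$ is the same for all $Q\in\mathcal Q(P)$. Its mean under $P$ is $R(P)$, and its variance is the dispersion $V(P)$. We write $\jmath(\mathbf x)=\sum_i\jmath(x_i)$.

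Define numbers $s_y$ and probability vectors $W_y$, the rows of the backward channel, by
$$s_yW_y(x)=P(x)e^{\jmath(x)+\lambda_P(D-d(x,y))}.\tag{2}$$
Put $D_y=\sum_xW_y(x)d(x,y)$. The Kuhn–Tucker conditions, which are necessary and sufficient, say that $s_y\le1$ for all $y$ and
$$\mathcal Q(P)=\Big\{Q\in\Delta_B:\ \sum_yQ(y)\ln s_y=0,\quad \sum_yQ(y)(W_y,D_y)=(P,D)\Big\}.\tag{3}$$
We will use the following consequence.

**(N)** If $Q\in\mathcal Q(P)$, then $d$ is not of the form $a(x)+b(y)$ on $A\times\operatorname{supp}Q$.

Otherwise the rows $W_y$ in use would all coincide, and $R(P)$ would be zero.

### Results

Let $\mathcal Z=\Delta_B\times[0,\ln J]$, $Z(P)=\mathcal Q(P)\times\{R(P)\}$ and $L=K+1$. For a probability measure $\mu$ on $\mathcal Z$, define
$$\Psi_n(\mu,P)=-\ln\int\big(1+\sqrt n\operatorname{dist}(\zeta,Z(P))\big)^{-L}\,d\mu(\zeta).$$
Note that $0\le\Psi_n\le C\ln n$.

**Theorem 1 (codes correspond to priors).**

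(a) For every $n$ and $\mu$ there is a code such that, for all $P\in\mathcal P_+$,
$$\mathrm{Red}_n(P)\le\ln n+\Psi_n(\mu,P)+C_1(P).$$

(b) For every code of blocklength $n$ there is a $\mu$ such that, for all $P\in\mathcal P_+$ with $V(P)>0$,
$$\mathrm{Red}_n(P)\ge\ln n+\Psi_n(\mu,P)-C_2(P).$$

The finite constants depend only on $P,d,D$, and $C_1$ is bounded on compact subsets of $\mathcal P_+$.

**Theorem 2 (lossy Rissanen theorem).** Let $\theta\mapsto P_\theta\in\mathcal P_+$ be continuous on an open set $\Theta\subset\mathbb R^p$, with $V(P_\theta)>0$ and $\mathcal Q(P_\theta)=\{Q_\theta\}$. Suppose that $\Phi(\theta)=(Q_\theta,R(P_\theta))$ is $C^1$ of constant rank $m$. Put $\gamma=1+m/2$.

(a) Some sequence of codes has $\mathrm{Red}_n(P_\theta)\le\gamma\ln n+O(1)$, uniformly on compact sets. One sequence can serve countably many such families.

(b) For every sequence of codes, every $a_n\to\infty$ and every compact $\Theta_0\subset\Theta$,
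$$\operatorname{vol}\{\theta\in\Theta_0:\mathrm{Red}_n(P_\theta)\le\gamma\ln n-a_n\}\to0.$$
In particular, $\limsup_n\mathrm{Red}_n(P_\theta)/\ln n\ge\gamma$ for almost every $\theta$.

(c) The minimax redundancy over any compact $\Theta_0\subset\Theta$ of positive volume is $\gamma\ln n+O(1)$.

We next evaluate $\gamma$ when the source is completely unknown. Call $(P,D)$ *$S$-regular* if $P\in\mathcal P_+$, $S=\{y:s_y=1\}$, and the vectors $e^{-\lambda_Pd(\cdot,y)}$, $y\in S$, are linearly independent. Consider also this condition:

**(G)** No two rows of $d|_{A\times S}$ differ by a constant, and the indicators of the sets $\{x:d(x,y)=c\}$, for $y\in S$ and $c\in\mathbb R$, span a space of dimension greater than $|S|$.

"Almost every $d$" means that one zero is placed in each row and Lebesgue measure is used on the other entries.

**Theorem 3 (the coefficient).**

(i) For almost every $d$, almost every $D$ and almost every $P\in\mathcal P_+$, the optimal output law is unique. If its support has size $k$, then Theorem 2 applies to a neighborhood of $P$ in $\Delta_A$, with
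$$\boxed{\ \gamma=\tfrac12\min\{k+2,\ J+1\}.\ }$$

(ii) Fix any $d$, and any $S$ for which $|S|=J$ or (G) holds. The same conclusion holds, with $k=|S|$, for almost every $D$ and almost every $P$ such that $(P,D)$ is $S$-regular.

For a fully supported output law, the gap of Yang and Zhang therefore closes generically as follows.

| Alphabets | $K<J$ | $K=J$ | $K=J+1$ |
|---|---|---|---|
| Exact coefficient | $(K+2)/2$ | $(K+1)/2$ | $K/2$ |

Two examples follow directly from Theorem 2, with no exceptional values of $D$.

* Under Hamming distortion with $\min_xP(x)>D/(J-1)$, the optimal output law is an injective affine function of $P$. Away from the uniform source, $\gamma=(J+1)/2$. For Bernoulli sources this is $3/2$, where the previous bounds were $1$ and $2$.
* Add to the binary Hamming problem a third source letter that always has zero distortion. Let $P_\theta=(\theta/2,\theta/2,1-\theta)$ with $2D<\theta<1$. The optimal output law is always uniform, but $dR/d\theta=\ln(2-2D/\theta)>0$. So $m=1$, and universality costs $\frac12\ln n$ even though the optimal codeword law is known.

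**Theorem 4 (worst case).** For every $d$ and $D$,
$$\min_{\rm codes}\ \max_{P\in\Delta_A}\mathrm{Red}_n(P)=(\kappa+o(1))\sqrt n,\qquad \kappa=\max_{P,y}\ \lambda_0(P)\sqrt{\frac{\operatorname{Var}_Pd(X,y)}{2\pi}} .$$
Here $\lambda_0(P)=\max\Lambda(P)$. The maximum defining $\kappa$ is over pairs with $\mathbb E_Pd(X,y)=D_{\max}(P)=D$, and $\kappa=0$ if there are none.

For binary Hamming distortion with $D<1/2$, this gives $\kappa=\sqrt{D(1-D)/(2\pi)}\,\ln\frac{1-D}{D}$.

## 3. The converse: proof of Theorem 1(b)

Fix $P\in\mathcal P_+$ with $V(P)>0$. In this section, constants may depend on $P$. We use two classical inequalities.

* **Hoffman [14].** If $\{Q\in\Delta_B:HQ=b\}$ is nonempty, then every $Q\in\Delta_B$ lies within distance $C|HQ-b|$ of this set.
* **Esseen [15].** For each $\varepsilon>0$, a random vector $U\in\mathbb R^2$ lies in any given unit square with probability at most $C_\varepsilon\int_{|\omega|\le\varepsilon}|\mathbb Ee^{i\omega\cdot U}|\,d\omega$.

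A bounded random vector with covariance $\Sigma$ has characteristic function of modulus at most $e^{-\omega^\top\Sigma\omega/4}$ near the origin. This follows by symmetrization from $\cos u\le1-u^2/4$ for $|u|\le1$. Hence a sum of independent, uniformly bounded vectors in $\mathbb R^2$ with total covariance at least $cnI$ lies in any unit square with probability at most $C/n$.

For a word $\mathbf y$ of type $Q$, put $\sigma(\mathbf y)=\sqrt n\operatorname{dist}(Q,\mathcal Q(P))$.

**Lemma 1 (one guess).** For all $\mathbf y\in B^n$, $v\in\mathbb R$ and $\rho\ge1$,
$$P^n\big\{\mathbf x:\ d(\mathbf x,\mathbf y)\le nD,\ \jmath(\mathbf x)\in(v-1,v],\ \sqrt n|t_{\mathbf x}-P|\le\rho\big\}\le\frac{Ce^{-v}\rho^{L+2}}{n\,(1+\sigma(\mathbf y))^{L}} .$$

The factor $1/n$, from two-dimensional anticoncentration, also appears in the known-source converses of Fan [9] and Tan [10]. Universality requires the simultaneous decay in $\sigma$.

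*Proof.* Write $\sigma=\sigma(\mathbf y)$, $s=\prod_js_{y_j}\le1$ and $W=\prod_jW_{y_j}$. By (2),
$$P^n(\mathbf x)=s\,W(\mathbf x)\,e^{-\jmath(\mathbf x)}e^{-\lambda_P(nD-d(\mathbf x,\mathbf y))}.$$
Split the event into pieces $E_i$ according to $i=\lfloor nD-d(\mathbf x,\mathbf y)\rfloor\ge0$, and put $\tau=\rho+i$. Since $\sum_ie^{-\lambda_Pi}(\rho+i)^{L+2}\le C\rho^{L+2}$, it suffices to prove
$$s\,W(E_i)\le Cn^{-1}\tau^{L+2}(1+\sigma)^{-L}.\tag{4}$$
In the rest of the proof, $\mathbf X\sim W$.

*Anticoncentration.* Let $\Sigma_y$ be the covariance matrix of $(\jmath(X),d(X,y))$ under $W_y$. For $Q'\in\mathcal Q(P)$, the matrix $\sum_yQ'(y)\Sigma_y$ is positive definite. Otherwise some nontrivial combination $a\jmath(x)+b\,d(x,y)$ would be constant in $x$ for each $y\in\operatorname{supp}Q'$. If $b\ne0$ this contradicts (N), and if $b=0$ it contradicts $V(P)>0$.

By compactness there is $\varepsilon>0$ such that $\sum_yQ(y)\Sigma_y\ge cI$ whenever $\sigma\le\varepsilon\sqrt n$. Split the positions into two halves, dividing the occurrences of each letter of $\mathbf y$ as evenly as possible. The sum of $(\jmath(X_j),d(X_j,y_j))$ over either half lies in any unit square with probability at most
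$$\pi:=C(1+\sigma)^2/n.$$
Indeed, if $\sigma\le\varepsilon\sqrt n$ and $n$ is large, each half has covariance at least $cnI/3$. In the other cases $\pi\ge1$ for a suitable $C$. Conditioning on either half, we see that $E_i$ has conditional probability at most $\pi$.

*The convex-hull penalty.* Let $U=(n(t_{\mathbf X}-P),\ d(\mathbf X,\mathbf y)-nD)$. This is a sum of $n$ independent bounded vectors, and $|U|\le2\tau\sqrt n$ on $E_i$. Hoffman's inequality applied to (3) gives $c_0>0$ such that
$$-\ln s+|\mathbb EU|\ge2c_0\sigma\sqrt n.\tag{5}$$

If $\sigma\le4\tau/c_0$, then (4) follows from $sW(E_i)\le\pi$. Suppose instead that $\sigma>4\tau/c_0$. By (5), one of two cases holds.

* If $s\le e^{-c_0\sigma\sqrt n}$, then $sW(E_i)\le\pi e^{-c_0\sigma}$.
* If $|\mathbb EU|\ge c_0\sigma\sqrt n$, then $|U-\mathbb EU|\ge c_0\sigma\sqrt n/2$ on $E_i$. So the contribution of one half deviates from its mean by at least $c_0\sigma\sqrt n/4$. For each half, this has probability at most $Ce^{-c\sigma^2}$ by Hoeffding's inequality. Conditioning on that half and summing over the two choices gives $W(E_i)\le C\pi e^{-c\sigma^2}$.

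Both bounds imply (4). ∎

Given a code, assign to each codeword the point
$$\zeta_{\mathbf y}=\big(t_{\mathbf y},\ \min\{\ell(\mathbf y)/n,\ \ln J\}\big)\in\mathcal Z.$$
By Kraft's inequality, some probability measure $\mu$ dominates $\sum_{\mathbf y}e^{-\ell(\mathbf y)}\delta_{\zeta_{\mathbf y}}$. This measure does not depend on $P$.

Let $\mathbf X\sim P^n$ and $\Xi=\ell(\phi(\mathbf X))-\jmath(\mathbf X)$, so that $\mathbb E\Xi=\mathrm{Red}_n(P)$. Put $b=\ln n+\Psi_n(\mu,P)$. For an integer $u\ge0$, set $\rho=e^{u/(4L+4)}$ and
$$H_u=\{b-u-1\le\Xi<b-u,\ \ \sqrt n|t_{\mathbf X}-P|\le\rho\}.$$

Suppose that $\mathbf x\in H_u$ and $\phi(\mathbf x)=\mathbf y$. Then $\jmath(\mathbf x)\in(v-1,v]$ with $v=\ell(\mathbf y)-b+u+1$. Also,
$$|\ell(\mathbf y)-nR(P)|\le|\jmath(\mathbf x)-nR(P)|+b+u+1\le C\rho\sqrt n .$$
Since $R(P)\le\ln J$, it follows that
$$1+\sqrt n\operatorname{dist}(\zeta_{\mathbf y},Z(P))\le C\rho\,(1+\sigma(\mathbf y)).$$
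Summing Lemma 1 over the codewords in $\phi(H_u)$ gives
$$\Pr(H_u)\le\frac{Ce^{b-u}\rho^{2L+2}}{n}\sum_{\mathbf y}\frac{e^{-\ell(\mathbf y)}}{(1+\sqrt n\operatorname{dist}(\zeta_{\mathbf y},Z(P)))^{L}}\le Ce^{-u/2}.$$
By Chebyshev's inequality, $\Pr(\sqrt n|t_{\mathbf X}-P|>\rho)\le\rho^{-2}$. Therefore
$$\mathbb E(b-\Xi)^+\le\sum_{u\ge0}(u+1)\big(Ce^{-u/2}+e^{-u/(2L+2)}\big)\le C.$$
Thus $\mathrm{Red}_n(P)\ge b-C$, as claimed. ∎

## 4. The construction: proof of Theorem 1(a)

The first lemma is a uniform version of a classical distortion-ball estimate [13].

**Lemma 2.** For each compact $\mathcal K\subset\mathcal P_+$ there are $\varepsilon,C,n_0$ with the following property. Let $n\ge n_0$, $P\in\mathcal K$, $Q^*\in\mathcal Q(P)$ and $\operatorname{supp}Q\subset\operatorname{supp}Q^*$. If $h:=|t_{\mathbf x}-P|+|Q-Q^*|\le\varepsilon$, then
$$Q^n\{\mathbf y:d(\mathbf x,\mathbf y)\le nD\}\ge n^{-1/2}e^{-\jmath(\mathbf x)-C-Cnh^2}.$$

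*Proof.* The triples $(P,Q^*,\lambda_P)$ form a compact set, because $R$ and $\lambda_P$ are continuous in $P$. At each triple we have:

* $\partial_\lambda F=0$;
* $\partial_\lambda^2F=-\mathbb E\operatorname{Var}(d(X,Y)\mid X)<0$, by (N);
* $\partial F/\partial Q(y)=-s_y=-1$ for $y\in\operatorname{supp}Q^*$.

So for small $\varepsilon$ there is a positive $\lambda=\lambda_P+O(h)$ with $\partial_\lambda F(t_{\mathbf x},Q,\lambda)=0$. In the Taylor expansion at $(P,Q^*,\lambda_P)$, the linear terms in $Q$ and $\lambda$ vanish. Hence
$$nF(t_{\mathbf x},Q,\lambda)=\jmath(\mathbf x)+O(nh^2).$$

Let $Y_i$ be independent, with laws proportional to $Q(y)e^{-\lambda d(x_i,y)}$. Then $U=d(\mathbf x,\mathbf Y)-nD$ has mean zero and variance between $cn$ and $Cn$. The probability in the lemma equals
$$e^{-nF(t_{\mathbf x},Q,\lambda)}\,\mathbb E[e^{\lambda U}1\{U\le0\}].$$
By the Berry–Esseen theorem, $\Pr(-b\le U\le0)\ge n^{-1/2}$ for a sufficiently large constant $b$ and all large $n$. ∎

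Next we need one deterministic list that works for all types with only a constant loss. A single word $\mathbf y$ covers, within distortion $nD$, at most the fraction
$$\eta_t=(n+1)^Je^{-nR(t)}\tag{6}$$
of $T_t$. To see this, let $\mathbf X$ be uniform on the covered part and let $I$ be an independent uniform position. Then $H(\mathbf X)\le nH(X_I\mid y_I)\le n(H(t)-R(t))$, while $|T_t|\ge(n+1)^{-J}e^{nH(t)}$.

**Lemma 3.** Fix a permutation-invariant law on $B^n$. Let $q_t$ be the probability that a word drawn from it covers a given element of $T_t$. For $n\ge n_0(J)$ there is a list of words whose first covering index $G$ satisfies $G\le2K^n$ everywhere, and
$$\frac1{|T_t|}\sum_{\mathbf x\in T_t}\ln^+(q_tG(\mathbf x))\le C$$
for every $t$ with $R(t)\ge n^{-1/2}$ and $q_t>0$. The constant depends only on $K$.

*Proof.* Draw words independently from the law, and let $G'$ be the first covering index. For $s=1,\dots,n$, let $U_{t,s}$ be the fraction of $T_t$ missed by the first $\lceil s/q_t\rceil$ words. Its mean is at most $e^{-s}$.

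Deleting a word changes $U_{t,s}$ by at most the fraction that this word covers. That fraction has mean $q_t$ and is at most $\eta_t$. The Efron–Stein inequality therefore gives
$$\operatorname{Var}U_{t,s}\le\lceil s/q_t\rceil q_t\eta_t\le(n+1)^{J+1}e^{-\sqrt n}.$$
By Chebyshev's inequality and a union bound, some realization has $U_{t,s}\le e^{-s}+1/n$ for all these $t,s$.

For this realization, the fraction of $T_t$ with $q_tG'>s+1$ is at most $e^{-s}+1/n$. So $\min\{q_tG',n+1\}$ has average at most $4$ on $T_t$, and the fraction with $q_tG'>n+1$ is at most $2/n$.

Interleave the list with an enumeration of $B^n$. Then $G\le2\min\{G',K^n\}$, and
$$\ln^+(q_tG)\le\ln2+\min\{q_tG',n+1\}+(n\ln K)\,1\{q_tG'>n+1\}.$$
Averaging proves the lemma. ∎

**The code.** Let $N=\lceil\sqrt n\rceil$. On the grid $\mathcal Z\cap N^{-1}\mathbb Z^{K+1}$, define
$$\nu(g)=c\int(1+\sqrt n|g-\zeta|)^{-L}d\mu(\zeta).$$
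The grid has dimension $K<L$, so a suitable $c=c(K)$ makes the total mass at most $1$. Write $g=(Q,r)$ and $\nu(Q,r)=\nu(r)\nu(Q\mid r)$, where $\nu(r)=\sum_Q\nu(Q,r)$.

For each $r$, apply Lemma 3 to the mixture $\sum_Q\nu(Q\mid r)Q^n$. This gives a list with first covering index $G_r$. For $n<n_0(J)$, simply enumerate $B^n$.

Give the $i$th word of list $r$ the weight $\nu(r)w_r(i)$, where
$$w_r(i)=\frac1{3\sqrt n}\sum_{j\in\mathbb Z,\ j\ge\ln i}e^{-j}\Big(1+\frac{|j-nr|}{\sqrt n}\Big)^{-2}.$$
Exchanging the sums shows that $\sum_iw_r(i)\le1$. So there is a prefix code for the pairs $(r,i)$ with lengths at most $-\ln(\nu(r)w_r(i))+\ln2$. The encoder sends the shortest description of a word that covers $\mathbf x$.

Keeping only the term $j=\lceil u\rceil$ shows that, for every $r$ and every $u\ge\ln G_r(\mathbf x)$,
$$\ell(\phi(\mathbf x))\le-\ln\nu(r)+u+\tfrac12\ln n+\frac{2|u-nr|}{\sqrt n}+C.\tag{7}$$
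In particular, $\ell(\phi(\mathbf x))\le Cn$ for all $\mathbf x$ and $\mu$. We may therefore assume that $n$ is large.

**Its redundancy.** Let $P$ lie in a compact set $\mathcal K\subset\mathcal P_+$, and take $r=\lfloor NR(P)\rfloor/N$. Let $\mathcal G$ be the set of grid laws $Q$ for which some $Q^*\in\mathcal Q(P)$ satisfies $\operatorname{supp}Q\subset\operatorname{supp}Q^*$ and $|Q-Q^*|\le K/N$.

Every $Q^*\in\mathcal Q(P)$ can be rounded to such a $Q$. Rounding the point of $Z(P)$ nearest to each $\zeta$ gives
$$\nu(r)\,\nu(\mathcal G\mid r)\ge c\,e^{-\Psi_n(\mu,P)}.\tag{8}$$

Let $t=t_{\mathbf x}$ and $E=\{|t-P|\le\varepsilon/2\}$. Shrink the $\varepsilon$ of Lemma 2 so that $R(t)$ is bounded away from zero on $E$. Applying Lemma 2 to each $Q\in\mathcal G$ shows that, on $E$, the number
$$u=\jmath(\mathbf x)+\tfrac12\ln n-\ln\nu(\mathcal G\mid r)+C+Cn|t-P|^2+\ln^+(q_tG_r(\mathbf x))$$
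is at least $\ln G_r(\mathbf x)$. By (7) and (8), on $E$ we have
$$\ell(\phi(\mathbf x))-\jmath(\mathbf x)\le\ln n+\Psi_n(\mu,P)+C\Big(1+n|t-P|^2+\ln^+(q_tG_r(\mathbf x))+\frac{|u-nr|}{\sqrt n}\Big).$$

Each term in the bracket has bounded expectation over $E$. We have $\mathbb E\,n|t-P|^2\le1$, and Lemma 3 bounds the logarithm. For the last term, also use $\mathbb E|\jmath(\mathbf X)-nr|\le C\sqrt n$ and $0\le-\ln\nu(\mathcal G\mid r)\le C\ln n$.

The complement of $E$ has probability at most $Ce^{-cn}$, and $\ell-\jmath\le Cn$ there. Taking expectations proves Theorem 1(a). ∎

## 5. Proof of Theorem 2

(a) By the constant rank theorem, $\Theta$ is a countable union of open sets $U_i$ such that $\Phi(U_i)$ has an $n^{-1/2}$-net of at most $C_in^{m/2}$ points. Let $\mu_{n,i}$ be uniform on this net, and put $\mu_n=\sum_{i\ge1}2^{-i}\mu_{n,i}$. On $U_i$ we have $\Psi_n(\mu_n,P_\theta)\le\frac m2\ln n+C_i'$. Now apply Theorem 1(a). The same mixture can include countably many families.

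(b) We use a volume argument in the manner of [11]. Near each point, $m$ coordinates of $\Phi$ and $p-m$ coordinates of $\theta$ form a bi-Lipschitz chart. Since $m\le K<L$, a finite cover of $\Theta_0$ gives
$$\sup_\zeta\int_{\Theta_0}(1+\sqrt n|\zeta-\Phi(\theta)|)^{-L}d\theta\le Cn^{-m/2}.$$
Let $\mu_n$ be the priors supplied by Theorem 1(b). By Fubini's theorem and Markov's inequality,
$$\operatorname{vol}\{\theta\in\Theta_0:\Psi_n(\mu_n,P_\theta)\le\tfrac m2\ln n-a_n/2\}\le Ce^{-a_n/2}.$$
The measurable function $\sup_n[\ln n+\Psi_n(\mu_n,P_\theta)-\mathrm{Red}_n(P_\theta)]$ is finite everywhere by Theorem 1(b). So the part of $\Theta_0$ where it exceeds $a_n/2$ has volume tending to zero. Outside these two sets, $\mathrm{Red}_n(P_\theta)>\gamma\ln n-a_n$. The almost-everywhere statement follows from Fatou's lemma with $a_n=\sqrt{\ln n}$.

(c) The upper bound is (a). If the minimax redundancy minus $\gamma\ln n$ tended to $-\infty$ along a subsequence, the minimax codes would contradict (b). ∎

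## 6. Proof of Theorem 3

We must verify the hypotheses of Theorem 2 with $m=\min\{k,J-1\}$. By Fubini's theorem, it suffices to do so for almost every pair $(P,D)$. We use the following fact.

**(L)** Let $z_x$ be pairwise nonproportional linear forms with positive coefficients, and let $p_x$ be polynomials. If $\sum_xp_x\ln z_x=0$ on the positive orthant, then every $p_x=0$.

To prove it, restrict to a generic line meeting the orthant. On this line the $z_x$ have distinct zeros. Analytic continuation around the zero of $z_x$ adds $2\pi i\,p_x$, so $p_x$ vanishes on the line.

### Part (ii)

**Parametrization.** Let $k=|S|$, so that $2\le k\le J$. Let $M=(e^{-\lambda d(x,y)})_{x\in A,\,y\in S}$, and write a dot for $\partial_\lambda$. Let $\mathcal N$ be the set of pairs $(\alpha,\lambda)\in(0,\infty)^A\times(0,\infty)$ such that
$$\operatorname{rank}M=k,\qquad M^\top\alpha=\mathbf 1,\qquad\sum_x\alpha(x)e^{-\lambda d(x,y)}<1\quad(y\notin S).$$
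This is an analytic manifold of dimension $J-k+1$, on which $\lambda$ is a submersion.

For $Q\in\Delta_S$, put $z=MQ$ and
$$P(x)=\alpha(x)z(x),\qquad D=-\sum_x\alpha(x)\dot z(x).\tag{9}$$
By the Kuhn–Tucker conditions, every $S$-regular pair arises in this way. Conversely, if $Q>0$, then (9) is an $S$-regular pair with unique optimal output law $Q$. Moreover,
$$\jmath=-\ln z-\lambda D,\qquad R=-\sum_xP(x)\ln z(x)-\lambda D.\tag{10}$$

The map $(Q,\alpha,\lambda)\mapsto(P,D)$ is analytic between spaces of dimension $J$. It sends null sets to null sets, and its critical values form a null set by Sard's theorem. We may therefore assume that $Q>0$ and that the map is a local diffeomorphism. We may also assume $V(P)>0$, because constancy of $z$ is a proper linear condition on $Q$.

The rank of $(Q,R,D)$ as a function of $(P,D)$ is $m+1$. In the new coordinates it is $k-1+r$, where $r$ is the rank of $(R,D)$ along $\mathcal N$ with $Q$ fixed. It remains to show that $r$ takes its maximal possible value, $\min\{2,J-k+1\}$, almost everywhere. Maximal rank is an open condition, so $m$ will then be locally constant and equal to $\min\{k,J-1\}$.

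Let $\delta_u$ denote differentiation along a tangent vector $u$ of $\mathcal N$. By (9) and (10),
$$\Omega_u:=\delta_uR+\lambda\,\delta_uD=-\sum_x\delta_uP(x)\ln z(x).$$
Both $\delta_uP(x)$ and $\delta_uD$ are linear forms in $Q$. Since $\sum_x\delta_uP(x)=0$, the function $\Omega_u$ is homogeneous in $Q$. Identities on the simplex therefore extend to the orthant.

The forms $z(x)$ are pairwise nonproportional, by invertibility of $M$ if $k=J$ and by (G) otherwise. So (L) applies. Choose a tangent vector $u=(\beta_0,1)$. Then
$$\delta_uP(x)=\beta_0(x)z(x)+\alpha(x)\dot z(x).$$
Note that $\dot z(x)$ is proportional to $z(x)$ only if row $x$ of $d$ is constant on $S$.

**Case $k=J$.** If $\Omega_u$ vanished for all $Q$, then (L) would make every row of $d$ constant on $S$. This contradicts $\operatorname{rank}M\ge2$. By analyticity, $\Omega_u\ne0$ for almost every $Q$, and so $r=1$.

**Case $k<J$.** We first show that $\operatorname{rank}[M,\dot M]>k$ outside a discrete set of $\lambda$. If not, analyticity makes all the $(k+1)$-minors vanish identically. On an interval where $M$ has rank $k$, we then have $\dot M=MH(\lambda)$ for a continuous matrix $H$. So the column space of $M$ is constant there. It contains $e^{-\lambda d(\cdot,y)}$ for an interval of $\lambda$, and hence contains the indicators of all level sets of $d(\cdot,y)$, $y\in S$. This contradicts (G).

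For almost every point of $\mathcal N$ we can thus choose $v=(\beta,0)$ with $M^\top\beta=0$ and $\dot M^\top\beta\ne0$. This vector is tangent to $\mathcal N$. It has $\delta_vP(x)=\beta(x)z(x)$, and $\delta_vD$ is a nonzero linear form.

Suppose that the Jacobian minor $\Omega_u\,\delta_vD-\Omega_v\,\delta_uD$ vanishes for all $Q$. By (L), for every $x$,
$$\beta_0(x)+\alpha(x)\frac{\dot z(x)}{z(x)}=\beta(x)\frac{\delta_uD}{\delta_vD}.$$
For each row $x$ that is not constant on $S$, this says that $\delta_uD/\delta_vD$ has denominator $z(x)$ in lowest terms. Since $J\ge3$, condition (G) provides two such rows, and their forms are nonproportional. This is a contradiction. Hence $r=2$ for almost every $Q$, which proves (ii).

### Part (i)

Let $a=J(K-1)$ be the number of free entries of $d$. We may assume that no column of $d$ is zero, since otherwise $R\equiv0$.

Almost every $d$ satisfies (G) for all $S$ with $2\le|S|<J$. Indeed, the row condition excludes finitely many hyperplanes, and distinct nonzero entries make every singleton a level set. By (ii), it remains to treat pairs $(P,D)$ for which the columns of $M$ on $S=\{y:s_y=1\}$ are dependent. We still have $M^\top\alpha=\mathbf 1$, so every relation $Mc=0$ has $\sum_yc_y=0$.

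We count dimensions in the $a$-dimensional space of matrices $e^{-\lambda d}$.

* A relation $c$ with zero sum and support size $j\ge2$ has $j-2$ parameters up to scale. It determines one free entry in each row. Matrices admitting such a relation lie in finitely many smooth images of dimension $a-J+j-2$.
* If $|S|\ge J+2$, the $J$ parameters of $\alpha$ determine one free entry in each of $J+2$ columns. This gives dimension at most $a-2$.

Letting $\lambda$ vary adds one dimension. So for almost every $d$, neither $j\le J$ nor $|S|\ge J+2$ occurs for any $\lambda$. The only remaining case is $|S|=J+1$ with $\operatorname{rank}M=J$.

In this case, appending a row of ones to $M$ gives a singular square matrix. By the first count, for almost every $d$ its determinant is nonzero at $\lambda=1$. By analyticity, only countably many $\lambda$ can occur.

Fix one such $\lambda$ and $S$. They determine $\alpha$, and hence all $(W_y,D_y)$. The map
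$$Q\mapsto(P,D)=\sum_{y\in S}Q(y)(W_y,D_y)$$
is affine between spaces of dimension $J$. If it is not injective, its image is null. If it is injective, discard the null image of the boundary of $\Delta_S$. By (3), the optimal output law is then unique, with $k=J+1$. At fixed $D$ it is an injective affine function of $P$. The rate is analytic by (10), and $V(P)>0$ unless $P\propto\alpha$. Thus $m=J-1$. ∎

## 7. Proof of Theorem 4

By (6), the codeword has conditional entropy at least $-\ln\eta_t$ given the type $t$. So every code satisfies
$$\mathbb E\,\ell(\phi(\mathbf X))\ge n\,\mathbb ER(t_{\mathbf X})-J\ln(n+1).$$
Mahmood and Wagner [7] construct codes with $\mathbb E\,\ell(\phi(\mathbf X))\le n\,\mathbb ER(t_{\mathbf X})+O(n^{3/8}\ln n)$, uniformly over $P\in\Delta_A$. It therefore suffices to prove
$$\sqrt n\,\max_P\big(\mathbb ER(t_{\mathbf X})-R(P)\big)\to\kappa.\tag{11}$$

Let $P_n\to P$, and let $t_n$ be the type of $n$ samples from $P_n$. Then $\xi_n=\sqrt n(t_n-P_n)$ converges in law to a centered Gaussian vector $\xi$ with covariance $\operatorname{diag}P-PP^\top$. This vector vanishes outside $\operatorname{supp}P$. By Skorokhod's theorem we may assume almost sure convergence. The variables $\sqrt n(R(t_n)-R(P_n))$ are uniformly integrable, because $R$ is Lipschitz and $\mathbb E|\xi_n|^2\le1$.

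By strict convexity of $-\ln$, all minimizers $Q$ of $F(P,\cdot,\lambda)$ give the same function $f_\lambda=f_{Q,\lambda}$ on $\operatorname{supp}P$. Put
$$h_P(\xi)=\max_{\lambda\in\Lambda(P)}\langle\xi,f_\lambda\rangle.$$

*Upper bound.* Take $\lambda_n\in\Lambda(t_n)$, and let $Q_n$ minimize $F(P_n,\cdot,\lambda_n)$. By (1),
$$\sqrt n(R(t_n)-R(P_n))\le\langle\xi_n,f_{Q_n,\lambda_n}\rangle .$$
At every limit point $(Q,\lambda)$ of $(Q_n,\lambda_n)$, we have $\lambda\in\Lambda(P)$, and $Q$ minimizes $F(P,\cdot,\lambda)$. So the upper limit of the right side is at most $h_P(\xi)$.

*Lower bound.* Take $P_n=P$ and $\lambda\in\Lambda(P)$, and let $Q_n$ minimize $F(t_n,\cdot,\lambda)$. By (1),
$$\sqrt n(R(t_n)-R(P))\ge\langle\xi_n,f_{Q_n,\lambda}\rangle\to\langle\xi,f_\lambda\rangle.$$
So the lower limit is at least $h_P(\xi)$.

Apply the upper bound along convergent subsequences of the maximizers in (11), and the lower bound at each fixed $P$. The left side of (11) then converges to $\max_P\mathbb Eh_P(\xi)$.

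If $D\ne D_{\max}(P)$, then $\Lambda(P)$ is a single point and $\mathbb Eh_P(\xi)=0$. If $D=D_{\max}(P)=\mathbb E_Pd(X,y)$, then $\Lambda(P)=[0,\lambda_0(P)]$. The point mass at $y$ gives $F=0=R(P)$, so it is a minimizer for each of these $\lambda$. Hence $f_\lambda=\lambda(d(\cdot,y)-D)$ and
$$h_P(\xi)=\lambda_0(P)\,\langle\xi,d(\cdot,y)\rangle^+ .$$
Its mean is $\lambda_0(P)\sqrt{\operatorname{Var}_Pd(X,y)/(2\pi)}$. This proves (11). ∎

## 8. Scope

Theorem 1(b) excludes sources of zero dispersion. Theorem 1 does cover nonunique optimal output laws, but we have not evaluated the best prior in closed form in that case. For generic $d$ and $D$, both exceptions are null sets of sources by Theorem 3.

## References

1. N. Merhav, "Noisy guesses," arXiv, 2019; *IEEE Trans. Inf. Theory* 66, 2020.
2. B. Yu and T. P. Speed, "A rate of convergence result for a universal D-semifaithful code," *IEEE Trans. Inf. Theory* 39, 1993.
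3. Z. Zhang, E.-H. Yang and V. K. Wei, "The redundancy of source coding with a fidelity criterion, Part I: Known statistics," *IEEE Trans. Inf. Theory* 43, 1997.
4. E.-H. Yang and Z. Zhang, "The redundancy of source coding with a fidelity criterion, Part III: Coding at a fixed distortion level with unknown statistics," unpublished; cited as reported in [6, 7].
5. I. Kontoyiannis and J. Zhang, "Arbitrary source models and Bayesian codebooks in rate-distortion theory," *IEEE Trans. Inf. Theory* 48, 2002.
6. A. Mahmood and A. B. Wagner, "Lossy compression with universal distortion," arXiv:2110.07022.
7. A. Mahmood and A. B. Wagner, "Minimax rate-distortion," arXiv:2202.04481.
8. N. Merhav, "D-semifaithful codes that are universal over both memoryless sources and distortion measures," arXiv:2203.03305.
9. Y. Fan, "Exact redundancy under average and almost-sure distortion constraints," arXiv:2611.19729.
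10. V. Y. F. Tan, "Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources," arXiv:2611.13573.
11. J. Rissanen, "Universal coding, information, prediction, and estimation," *IEEE Trans. Inf. Theory* 30, 1984.
12. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
13. E.-H. Yang and Z. Zhang, "On the redundancy of lossy source coding with abstract alphabets," *IEEE Trans. Inf. Theory* 45, 1999.
14. A. J. Hoffman, "On approximate solutions of systems of linear inequalities," *J. Res. Nat. Bur. Standards* 49, 1952.
15. C.-G. Esseen, "On the Kolmogorov–Rogozin inequality for the concentration function," *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 5, 1966.
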